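\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}

\title{The magnetic Dirac--Coulomb levels up to the critical field:\\ characterization, uniqueness and monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirac--Coulomb operator with coupling $\nu$ in a constant magnetic field. For $\nu<1$, Dolbeault, Esteban and Loss expressed the critical field, at which the lowest level reaches the negative continuum, by means of a linear eigenvalue problem. We show that their formula is the endpoint of an exact parametrization, which holds for every level, at every field up to the critical one, and for all $\nu\in(0,1]$.

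The parametrization reveals a positivity property of the Dirac equation. Up to and including the critical field, we prove that the ground state exists, is unique and has angular momentum $1/2$, and that its energy has a negative derivative with respect to the field. The critical field is an analytic function of $\sqrt{1-\nu^2}$, with a square root singularity at $\nu=1$.
\end{abstract}

\noindent{\it Keywords}: Dirac--Coulomb operator, critical magnetic field, min-max levels, ground state, Perron--Frobenius argument, ordering of levels, paramagnetism

\section{Introduction}

A strong magnetic field can drive the lowest level of a relativistic hydrogenic atom down to the negative continuum. Dolbeault, Esteban and Loss proved in \cite{DEL1} that, for every coupling $\nu\in(0,1)$, this happens at a finite field $B(\nu)$, and that $\nu\log B(\nu)\to\pi$ as $\nu\to0$. In \cite[Theorem 1]{DEL2} they showed that $B(\nu)=4/\mu(\nu)^2$, where $\mu(\nu)<0$ is the infimum of an explicit Rayleigh quotient, and that $B(\nu)$ is continuous and decreasing on $(0,1)$. That theorem concerns one level at one energy and excludes $\nu=1$. It does not say whether there is a state at the critical field, whether this state is unique, or how the level approaches the continuum.

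We state two theorems in Section~\ref{Sec:main}. The first one extends the formula of \cite{DEL2} to all levels, all energies and all $\nu\le1$. It is proved in Section~\ref{Sec:proof}. The second one answers the three questions above and determines the regularity of $B(\nu)$. Its proof rests on positivity and ordering properties of the angular momentum sectors, established in Section~\ref{Sec:sectors}, and is completed in Section~\ref{Sec:ground}.

For the nonrelativistic hydrogen atom, Avron, Herbst and Simon \cite{AHS} proved that the ground state has zero orbital angular momentum along the field and that the binding energy increases with the field. Grosse and Stubbe \cite{GS} and Baumgartner and Seiringer \cite{BS} ordered the sectors by commutator identities, and we borrow this idea from them. To our knowledge, the counterparts of these results for the Dirac operator were not known. Without magnetic field, the case $\nu=1$ is treated in \cite{EL,ELS,DES2}. A critical field for a planar Aharonov--Bohm model is studied in \cite{DEL3}.

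The energy-dependent combination of upper and lower components that we use goes back to Gordon's solution of the radial Coulomb problem \cite{G}. A related balancing of the components, together with an axial reduction, appears in the recent work of Ammari and Qiu \cite{AQ} on several nuclei without magnetic field.

\section{Main results}\label{Sec:main}

Let $\nu\in(0,1]$, $B>0$, $r=|x|$ and $V=\nu/r$. With the conventions of \cite{DEL2},
\[
H_B=\begin{pmatrix}1-V&P_B\\P_B&-1-V\end{pmatrix},\quad P_B=-i\,\sigma\cdot(\nabla-i\mathbf A_B),\quad\mathbf A_B=\tfrac B2\,(-x_2,x_1,0),
\]
where $\sigma$ is the vector of Pauli matrices. The norm and scalar product of $L^2(\R^3)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For $\phi\in\mathcal C:=C_0^\infty(\R^3,\C^2)$ and $\lambda\ge-1$, let
\[
J[\phi,\lambda,\nu,B]=\int_{\R^3}\Big(\frac{|P_B\phi|^2}{1+\lambda+V}+(1-\lambda-V)\,|\phi|^2\Big)\,d^3x .
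\]
For $\lambda'\ge\lambda$ we have
\begin{equation}\label{mono}
J[\phi,\lambda',\nu,B]\le J[\phi,\lambda,\nu,B]-(\lambda'-\lambda)\,\|\phi\|^2 .
\end{equation}
The min-max levels and their critical fields are defined by
\begin{gather*}
\lambda_n(\nu,B)=\inf_{\substack{X\subset\mathcal C\\\dim X=n}}\ \sup_{\phi\in X\setminus\{0\}}\ \min\big\{\lambda\ge-1:J[\phi,\lambda,\nu,B]\le0\big\},\\
B_n(\nu)=\inf\Big\{B>0:\liminf_{b\nearrow B}\lambda_n(\nu,b)=-1\Big\}.
\end{gather*}
Thus $B(\nu):=B_1(\nu)$ is the critical field of \cite{DEL1,DEL2}. For the interpretation of such levels as eigenvalues in the gap $(-1,1)$, see \cite{DES1,DES2} and \cite[Theorem 1]{DEL1}. We only use the definition.

Let $\D=iP_1=\sigma\cdot(\nabla-i\mathbf A_1)$, which is skew-symmetric. For $\tau\ge0$ we introduce
\begin{equation}\label{Q}
\Q_{\nu,\tau}[F]=\int_{\R^3}\Big(\frac r\nu\,|(\D+\tau)F|^2-\frac\nu r\,|F|^2\Big)\,d^3x
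\end{equation}
and its Rayleigh--Ritz levels
\[
\mu_n(\nu,\tau)=\inf_{\substack{X\subset\mathcal C\\\dim X=n}}\ \sup_{F\in X\setminus\{0\}}\frac{\Q_{\nu,\tau}[F]}{\|F\|^2}\,.
\]
The quantity $\mu(\nu)$ of \cite{DEL2} is $\mu_1(\nu,0)$.

\begin{theorem}\label{Thm1}
Let $\nu\in(0,1]$ and $n\ge1$. Then $-\infty<\mu_n(\nu,0)<0$, the function
\[
\mathcal B_n(\tau):=\frac4{\mu_n(\nu,\tau)^2+4\,\tau^2}
\]
is a decreasing homeomorphism from $[0,\infty)$ onto $(0,B_n(\nu)]$, and
\begin{equation}\label{param}
\lambda_n\big(\nu,\mathcal B_n(\tau)\big)=\frac{\mu_n(\nu,\tau)}{\sqrt{\mu_n(\nu,\tau)^2+4\,\tau^2}}\qquad\forall\,\tau\ge0 .
\end{equation}
In particular $B_n(\nu)=4/\mu_n(\nu,0)^2$. Moreover, $\lambda_n(\nu,B)=-1$ if and only if $B\ge B_n(\nu)$.
\end{theorem}

By a {\sl bound state\/} of energy $\lambda$ we mean a solution $\psi\in L^2(\R^3,\C^4)$ of $H_B\psi=\lambda\psi$ in $\R^3\setminus\{0\}$ such that
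\begin{equation}\label{bc}
\int_{r<\varepsilon}|\psi|^2\,d^3x=O(\varepsilon)\quad\mbox{as }\varepsilon\to0 .
\end{equation}
The usual requirement $\int|\psi|^2/r<\infty$ for $\nu<1$ implies \eqref{bc}, and the states that we construct satisfy it when $\nu<1$, by Lemma~\ref{Lem:decay}. For $\nu=1$, condition \eqref{bc} admits the singularity $r^{-1}$ and excludes $r^{-1}\log r$. Let $\mathbf L=-i\,x\wedge\nabla$, and let $J_3=\mathbf L_3+\sigma_3/2$ be the total angular momentum along the field.

\begin{theorem}\label{Thm2}
Let $\nu\in(0,1]$.
\begin{enumerate}
\item[\rm(i)] For $0<B\le B(\nu)$, there is no nonzero bound state with energy in $[-1,\lambda_1(\nu,B))$. The bound states of energy $\lambda_1(\nu,B)$ form a space of dimension one, on which $J_3=1/2$. The infimum $\mu(\nu)$ is attained in the closed form domain of $\Q_{\nu,0}$, by a function which is unique up to a constant factor.
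\item[\rm(ii)] The function $B\mapsto\lambda_1(\nu,B)$ is real analytic on $(0,B(\nu))$ and of class $C^1$ on $(0,B(\nu)]$, and
\[
\frac{\partial\lambda_1}{\partial B}(\nu,B)<0\qquad\forall\,B\in(0,B(\nu)] ,
\]
with a left derivative at $B(\nu)$. It maps $(0,B(\nu)]$ onto $[-1,\sqrt{1-\nu^2})$.
\item[\rm(iii)] The critical field $B(\nu)$ is a real analytic function of $\gamma=\sqrt{1-\nu^2}\in[0,1)$, with positive derivative everywhere, including at $\gamma=0$. In particular, for some $C_*>0$,
\[
B(\nu)=B(1)+C_*\sqrt{1-\nu^2}+O(1-\nu^2)\quad\mbox{as }\nu\to1 .
\]
\end{enumerate}
\end{theorem}

\section{Proof of the characterization}\label{Sec:proof}

\subsection{Preliminary results}

We write $\Q_\tau=\Q_{\nu,\tau}$ when $\nu$ is fixed. Let $(r,\theta,\varphi)$ be spherical coordinates, $t=\log r$, and let $\sigma_r$, $\sigma_\theta$ be the components of $\sigma$ in the spherical frame. The norm and scalar product of $L^2(S^2,\C^2)$ carry the index $S$.

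The operator $K=1+\sigma\cdot\mathbf L$ has nonzero integer eigenvalues and commutes with $J_3$, and $|K|\ge|J_3|+\frac12$; see \cite[Section 4.6]{T}. For $m\in\mathbb Z+\frac12$ we set
\[
\HH_m=\ker(J_3-m)\subset L^2(\R^3,\C^2),\qquad\gamma_m=\sqrt{(|m|+\tfrac12)^2-\nu^2}\,.
\]
Both $\D$ and $V$ commute with $J_3$. We fix smooth radial cut-offs $0\le\eta_j\le1$, supported in $\{1/j\le r\le2j\}$, equal to $1$ on $\{2/j\le r\le j\}$, with $|\nabla\eta_j|\le C/r$.

\begin{lemma}\label{Lem:id}
Let $F\in C_0^\infty(\R^3\setminus\{0\},\C^2)$, and regard $v=rF$ as a function of $t$ with values in $L^2(S^2,\C^2)$. Then $\|F\|^2=\int_\R e^t\|v\|_S^2\,dt$ and
\begin{align}
\nu\,\Q_\tau[F]&=\nu\,\Q_0[F]+\tau^2\langle F,rF\rangle-\tau\,\langle F,\sigma_rF\rangle\label{tau}\\
&=\int_\R\Big(\|\partial_tv\|_S^2+\big\langle v,(K^2-\nu^2+W)\,v\big\rangle_S\Big)\,dt ,\label{cyl}
\end{align}
where
\[
W=\tfrac14\,r^4\sin^2\theta-r^2\big(J_3+\tfrac12\cos\theta\;\sigma_r-\sin\theta\;\sigma_\theta\big)+\tau^2r^2-\tau\,r\,\sigma_r .
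\]
\end{lemma}

\begin{proof}
Identity \eqref{tau} follows from $[\D,r]=\sigma_r$. Let $P_0=-i\sigma\cdot\nabla$. As in \cite{DELV}, we use $\sigma\cdot\nabla F=r^{-2}\sigma_r(\partial_t-K)v$, which gives
\[
\int r\,|P_0F|^2\,d^3x=\int\big(\|\partial_tv\|_S^2+\|Kv\|_S^2\big)\,dt .
\]
Next, $P_1rP_1=P_0rP_0-\{P_0,r\,\sigma\cdot\mathbf A_1\}+r\,|\mathbf A_1|^2$, and
\[
\{P_0,r\,\sigma\cdot\mathbf A_1\}=r\,\mathbf L_3+\sigma\cdot\operatorname{curl}(r\mathbf A_1)=r\,\big(\mathbf L_3+\sigma_3-\tfrac12\sin\theta\;\sigma_\theta\big).
\]
Since $\sigma_3=\cos\theta\,\sigma_r-\sin\theta\,\sigma_\theta$, we obtain \eqref{cyl}.
\end{proof}

\begin{lemma}\label{Lem:form}
The operator $(-\D+\tau)V^{-1}(\D+\tau)-V$ is bounded below on $C_0^\infty(\R^3\setminus\{0\},\C^2)$. Let $\LL_\tau$ be its Friedrichs extension, $\mathcal X_\tau$ its form domain, and $M_m(\tau)$ the bottom of its spectrum in $\HH_m$.
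\begin{enumerate}
\item[\rm(a)] If $\int\big((1+V)|F|^2+r\,|(\D+\tau)F|^2\big)<\infty$, then $F\in\mathcal X_\tau$ and the closed form is given by \eqref{Q}. In particular, the $\mu_n(\nu,\tau)$ are the min-max levels of $\LL_\tau$. The functions of $\mathcal C$ which vanish near the $x_3$-axis are a form core.
\item[\rm(b)] For $\tau>0$, $\LL_\tau$ has compact resolvent. The negative spectrum of $\LL_0$ is discrete.
\item[\rm(c)] The functions $\mu_n(\nu,\cdot)$ and $M_m$ are continuous on $[0,\infty)$. Moreover $M_m(0)<0$ for all $m>0$, and $\mu_n(\nu,0)<0$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|J_3|\le1+\sqrt{K^2-1}$, we have $r^2J_3\le\frac12(K^2-1)+r^2+\frac12r^4$. If $F$ is supported in $\{r\le2R\}$, then \eqref{cyl} gives
\begin{equation}\label{in}
\nu\,\Q_\tau[F]\ge\int_\R\Big(\|\partial_tv\|_S^2+\tfrac12\big\langle v,(K^2-1)v\big\rangle_S\Big)\,dt-C_{R,\tau}\|F\|^2 .
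\end{equation}
If $F$ is supported in $\{r\ge R\}$, then \eqref{Q} and \eqref{tau} give
\begin{equation}\label{out}
\Q_\tau[F]\ge\big(\nu^{-1}(\tau^2R-\tau)_+-\nu/R\big)\,\|F\|^2 .
\end{equation}
Let $\xi_1^2+\xi_2^2=1$ be a radial partition of unity at scale $R$, subordinate to these two regions. Then
\begin{equation}\label{ims}
\Q_\tau[F]=\Q_\tau[\xi_1F]+\Q_\tau[\xi_2F]-\frac1\nu\int r\,\big(|\nabla\xi_1|^2+|\nabla\xi_2|^2\big)\,|F|^2\,d^3x ,
\end{equation}
and the last term is $O(1/R)\|F\|^2$. This proves the lower bound. By closure, it also shows that the integrand in \eqref{in} is integrable near $t=-\infty$ for every $F\in\mathcal X_\tau$.

In (a), $F$ is in $H^1_{\rm loc}(\R^3\setminus\{0\})$ and $\int r|\nabla\eta_j|^2|F|^2\to0$. It is therefore enough to mollify $\eta_jF$. The last assertion of (a) holds because a line has zero $H^1$ capacity in $\R^3$.

For (b), let $F_k$ be normalized functions of the core which tend weakly to $0$, with $\Q_\tau[F_k]$ bounded. The integral in \eqref{in} is bounded for $v=r\xi_1F_k$, so that $\|v(t)\|_S^2\le C(1+|t|)$. By Rellich's theorem, $\xi_1F_k\to0$ in $L^2$. Hence $\liminf\Q_\tau[F_k]\ge\nu^{-1}(\tau^2R-\tau)_+-O(1/R)$, and (b) follows as $R\to\infty$.

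By \eqref{tau}, the operators $\LL_\tau$, $\tau>0$, form an analytic family of type (B) in the sense of \cite[Chapter VII]{K}. This gives continuity on $(0,\infty)$. At $\tau=0$, the levels are upper semicontinuous as infima of continuous functions, and lower semicontinuous because $\Q_\tau[F]\ge\Q_0[F]-\tau\|F\|^2/\nu$.

Finally, for $m>0$ and $f\in C_0^\infty(0,\infty)$, take
\[
F=(x_1+ix_2)^{m-1/2}\,e^{-(x_1^2+x_2^2)/4}\,f(x_3/R)\,\binom10\in\HH_m .
\]
Then $\D F=\partial_3F$. As $R\to\infty$, $\Q_0[F]$ tends to a positive multiple of $\int_0^\infty(z|f'|^2-\nu^2|f|^2/z)\,dz$. This is negative if $f$ varies slowly enough as a function of $\log z$. Thus $M_m(0)<0$, and $\mu_n(\nu,0)<0$ since there are infinitely many such sectors.
\end{proof}

Let $\mathcal Y$ be the space of spinors $f$ with finite squared norm $\int\big((1+V)|f|^2+(1+V)^{-1}|\D f|^2\big)$. Mollifying $\eta_jf$ shows that $\mathcal C$ is dense in $\mathcal Y$. Consequently $\langle f,\D g\rangle=-\langle\D f,g\rangle$ for all $f,g\in\mathcal Y$.

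\begin{lemma}\label{Lem:solve}
Let $w=k_1+k_2V$ with constants $k_1,k_2>0$. For $h\in L^2$ and either sign, the equation $(\pm\D+w)f=h$ has a unique solution $f\in\mathcal Y$.
\end{lemma}

\begin{proof}
The operator $\D$ is essentially skew-adjoint on $\mathcal C$, see \cite[Theorem 4.3]{T}. With $w_j=\min(w,j)$ and $j>k_1$, the equation $(\pm\D+w_j)f_j=h$ therefore has a solution, and
\[
\int w_j|f_j|^2=\re\langle f_j,h\rangle\le\|h\|^2/k_1 .
\]
A weak $L^2$ limit $f$ satisfies $\int w|f|^2<\infty$. It solves the equation in the sense of distributions, because $w_j\to w$ in $L^2_{\rm loc}$. The equation then shows that $f\in\mathcal Y$. Uniqueness follows from $\re\langle f,\D f\rangle=0$.
\end{proof}

\subsection{A rotation of the components}\label{Sec:rot}

Let $M\in\R$ and $\tau\ge0$, with $M<0$ if $\tau=0$. Define
\begin{equation}\label{const}
\begin{gathered}
c=\sqrt{M^2+4\tau^2},\qquad B=\frac4{c^2},\qquad\lambda=\frac Mc,\\
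p=\frac{c+M}2,\qquad q=\frac{c-M}2,\qquad\alpha=\sqrt{q/c},\qquad\beta=\sqrt{p/c}\,.
\end{gathered}
\end{equation}
Then $\alpha^2+\beta^2=1$ and $\alpha\beta=\tau/c$. Every pair $(B,\lambda)\in(0,\infty)\times[-1,1)$ is obtained in this way, with $M=2\lambda/\sqrt B$ and $\tau^2=(1-\lambda^2)/B$.

Under the scaling $\phi_B(x)=B^{3/4}\phi(\sqrt B\,x)$ of \cite{DEL2},
\[
J[\phi_B,\lambda,\nu,B]=\sqrt B\;\mathcal I[\phi],\qquad\mathcal I[\phi]:=\int\Big(\frac{|\D\phi|^2}{p+V}+(q-V)|\phi|^2\Big)\,d^3x ,
\]
and the equation $H_B\psi=\lambda\psi$ for $\psi=(\phi_B,-i\chi_B)$ becomes
\begin{equation}\label{dirac}
\D\phi=(p+V)\,\chi,\qquad\D\chi=(q-V)\,\phi .
\end{equation}
We now set
\begin{equation}\label{rot}
F=\alpha\phi-\beta\chi,\quad G=\beta\phi+\alpha\chi,\qquad\mbox{that is,}\qquad\phi=\alpha F+\beta G,\quad\chi=\alpha G-\beta F .
\end{equation}
By substitution, \eqref{dirac} is equivalent to
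\begin{equation}\label{sys}
(\D+\tau)F=VG,\qquad(-\D+\tau)\,G=(M+V)F .
\end{equation}
Eliminating $G$ gives the differential equation $\LL_\tau F=MF$.

There is a corresponding identity for quadratic forms. If $\phi,\chi\in\mathcal Y$, then $\re\langle\chi,\D\phi\rangle=\re\langle G,\D F\rangle$ by skew-symmetry. Pointwise, $q|\phi|^2-p|\chi|^2=-M|F|^2+2\tau\re(\overline G\cdot F)$. Therefore
\begin{multline}\label{key}
2\re\langle\chi,\D\phi\rangle-\int(p+V)|\chi|^2+\int(q-V)|\phi|^2\\
=2\re\langle G,(\D+\tau)F\rangle-\int V|G|^2-\int(M+V)|F|^2 .
\end{multline}
The left side is at most $\mathcal I[\phi]$, with equality if $\D\phi=(p+V)\chi$. The right side is at most $\Q_\tau[F]-M\|F\|^2$, with equality if $(\D+\tau)F=VG$.

\subsection{Proof of Theorem \ref{Thm1}}

Fix $\tau>0$ and take $M=\mu_n(\nu,\tau)$ in \eqref{const}. Then $p,\alpha,\beta>0$. We first show that $\lambda_n(\nu,B)\ge\lambda$. Given $\phi\in\mathcal C$, let $F\in\mathcal Y$ be the solution of
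\[
\Big(\D+\tau+\frac\alpha\beta\,V\Big)F=\frac1\beta\,V\phi
\]
given by Lemma~\ref{Lem:solve}. Put $G=(\phi-\alpha F)/\beta$ and $\chi=\alpha G-\beta F$. Then $(\D+\tau)F=VG$, so $F\in\mathcal X_\tau$ by Lemma~\ref{Lem:form}(a), and \eqref{key} gives
\[
\mathcal I[\phi]\ge\Q_\tau[F]-M\|F\|^2 .
\]
The map $\phi\mapsto F$ is linear and injective. Every $n$-dimensional subspace of $\mathcal C$ thus contains some $\phi\ne0$ with $\mathcal I[\phi]\ge0$. By \eqref{mono}, $\lambda_n(\nu,B)\ge\lambda$.

For the reverse inequality we start from $F\in\mathcal C$ and solve
\[
\Big(-\D+\frac\alpha\beta\,(p+V)\Big)\phi=\frac1\beta\,(p+V)F,\qquad\phi\in\mathcal Y .
\]
With $\chi=(\alpha\phi-F)/\beta$ we have $\D\phi=(p+V)\chi$, and \eqref{key} now gives
\[
\mathcal I[\phi]\le\Q_\tau[F]-M\|F\|^2 .
\]
Choose $n$-dimensional spaces $X_j\subset\mathcal C$ on which $\Q_\tau[F]\le(M+1/j)\|F\|^2$. By Lemma~\ref{Lem:form}(b), the union of their unit spheres is relatively compact in $L^2$. Hence there is a $\delta>0$ such that $\|\phi\|\ge\delta\|F\|$ on every $X_j$. Indeed, if $\phi\to0$ in $L^2$ along a sequence of normalized $F$, then $F=\alpha\phi-\beta(p+V)^{-1}\D\phi$ tends to $0$ as a distribution on $\R^3\setminus\{0\}$, which contradicts compactness.

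It follows that $\mathcal I[\phi]\le\|\phi\|^2/(j\delta^2)$ on an $n$-dimensional subspace of $\mathcal Y$. Since $\mathcal I$ is continuous on $\mathcal Y$, the same bound holds, with twice the constant, on an $n$-dimensional subspace of $\mathcal C$. Using \eqref{mono} and letting $j\to\infty$, we get $\lambda_n(\nu,B)\le\lambda$. This proves \eqref{param} for $\tau>0$.

By Lemma~\ref{Lem:form}, $\mathcal B_n$ is finite, positive and continuous on $[0,\infty)$, and $\mathcal B_n(\tau)\le\tau^{-2}$. It is injective on $(0,\infty)$, because \eqref{param} gives
\[
\tau^2=\frac{1-\lambda_n(\nu,\mathcal B_n(\tau))^2}{\mathcal B_n(\tau)}\,.
\]
Hence it is a decreasing homeomorphism onto $(0,\mathcal B_n(0)]$. By \eqref{param}, $\lambda_n(\nu,\cdot)$ is continuous and larger than $-1$ on $(0,\mathcal B_n(0))$, and tends to $-1$ at the right endpoint. Thus $B_n(\nu)=\mathcal B_n(0)$.

Finally, if $B\ge\mathcal B_n(0)$, then $\sqrt B\,\mu_n(\nu,0)+2\le0$. Since $J[\phi_B,-1,\nu,B]=\sqrt B\,\Q_0[\phi]+2\|\phi\|^2$, inequality \eqref{mono} gives $\lambda_n(\nu,B)=-1$.\qed

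\section{Sectors of fixed angular momentum}\label{Sec:sectors}

\subsection{Eigenfunctions and bound states}

\begin{lemma}\label{Lem:decay}
Let $M\in\R$ and $\tau\ge0$, with $M<0$ if $\tau=0$.
\begin{enumerate}
\item[\rm(a)] If $F\in L^2$ solves the differential equation $\LL_\tau F=MF$ in $\R^3\setminus\{0\}$ and $\int_{r<\varepsilon}|F|^2=O(\varepsilon)$, then $F\in\ker(\LL_\tau-M)$.
\item[\rm(b)] Let $F\in\ker(\LL_\tau-M)\cap\HH_m$, $G=V^{-1}(\D+\tau)F$ and $\Psi=(F,G)$. Then $r^k\Psi$ and $r^k\nabla\Psi$ are square integrable on $\{r>1\}$ for all $k$. Moreover, for $s=0$ and for $0<s<\gamma_m$,
\[
\int_{r<\varepsilon}\big(|\Psi|^2+r^2|\nabla\Psi|^2\big)\,d^3x=O(\varepsilon^{1+2s}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Solutions are smooth away from the origin. If $w$ is real, Lipschitz and compactly supported in $\R^3\setminus\{0\}$, testing the equation with $w^2F$ gives
\begin{equation}\label{agmon}
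\Q_\tau[wF]-M\|wF\|^2=\frac1\nu\int r\,|\nabla w|^2\,|F|^2\,d^3x .
\end{equation}
In case (a), this shows that $\eta_jF$ is bounded in $\mathcal X_\tau$. Hence $F\in\mathcal X_\tau$, and $F$ belongs to the domain of the Friedrichs extension.

For (b), it is enough to estimate $F$. Indeed, after multiplication by $V$ the equation has principal part $-\Delta$, and its coefficients are uniformly bounded once a ball of centre $x$ and radius $\frac12\min(r,1/r)$ is scaled to unit size. Interior $H^2$ estimates on these balls then give the assertions on $\nabla F$, $G$ and $\nabla G$.

By \eqref{out}, there is a $\delta>0$ such that $\Q_\tau[f]\ge(M+2\delta)\|f\|^2$ whenever $f$ is supported in $\{r\ge R\}$ with $R$ large. Take also $R\ge k^2/(\nu\delta)$. We apply \eqref{agmon} to $w=\eta_j\,\xi_2\min(r,\Lambda)^k$, with $\xi_2$ as in \eqref{ims}, and let $j\to\infty$. The part of the right side coming from $\{r>2R\}$ is then at most $\delta\|wF\|^2$. Letting $\Lambda\to\infty$, we get $\|\xi_2\,r^kF\|\le C\|F\|$. These estimates are uniform when $\tau$ is bounded and $M$ stays in a compact subset of $(-\infty,0)$.

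Near the origin, $v=rF$ satisfies $\partial_t^2v=(K^2-\nu^2+W-\nu Mr)\,v$. Hence $N(t)=\|v(t)\|_S$ satisfies
\[
N''\ge(\gamma_m^2-Ce^t)\,N\quad\mbox{on }(-\infty,0)
\]
in the sense of distributions. Since $F\in\mathcal X_\tau$, we have $N'\in L^2(-\infty,0)$, and so $N=O(|t|^{1/2})$ as $t\to-\infty$. The function $N'(t)+C\int_{-\infty}^te^{t'}N(t')\,dt'$ is nondecreasing. Its limit at $-\infty$ is zero because $N'\in L^2$, so it is nonnegative. Thus $N'$ is bounded below by an integrable function, and $N$ is bounded on $(-\infty,0)$.

If $0<s<\gamma_m$, then $N''\ge s^2N$ near $-\infty$, and the maximum principle gives $N=O(e^{st})$. We conclude with $\int_{r<\varepsilon}|F|^2=\int_{t<\log\varepsilon}e^tN^2\,dt$.
\end{proof}

The space $\ker(\LL_\tau-M)$ has finite dimension and is spanned by eigenvectors of $J_3$. By Lemma~\ref{Lem:decay}, the transformation \eqref{rot} identifies it with the space of bound states of $H_B$ of energy $\lambda$, where $B$ and $\lambda$ are given by \eqref{const}.

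\subsection{Positivity}

In $\HH_m$ we use the orthonormal frame
\[
e_+=e^{im\varphi}\binom{e^{-i\varphi/2}\cos\frac\theta2}{e^{i\varphi/2}\sin\frac\theta2},\qquad
e_-=e^{im\varphi}\binom{e^{-i\varphi/2}\sin\frac\theta2}{-e^{i\varphi/2}\cos\frac\theta2},
\]
which satisfies $\sigma_re_\pm=\pm e_\pm$, $\sigma_\theta e_\pm=-e_\mp$ and $\partial_\theta e_\pm=\mp\frac12e_\mp$. We write
\[
rF=\frac{u_+(t,\theta)\,e_++u_-(t,\theta)\,e_-}{\sqrt{2\pi\sin\theta}},\qquad\|F\|^2=\iint_{\R\times(0,\pi)}r\,|u|^2\,dt\,d\theta .
\]
The operator $K=1-\sigma_r\sigma_\theta\,\partial_\theta-(\sin\theta)^{-1}\sigma_\theta\,\mathbf L_3$ becomes
\[
(u_+,u_-)\mapsto\Big(\big(\partial_\theta+\tfrac m{\sin\theta}\big)u_-\,,\ \big(-\partial_\theta+\tfrac m{\sin\theta}\big)u_+\Big).
\]
For $u\in C_0^\infty(\R\times(0,\pi),\C^2)$, which is a form core, \eqref{cyl} therefore reads
\begin{equation}\label{two}
\nu\,\Q_\tau[F]=\iint\Big[\sum_\pm\Big(|\nabla u_\pm|^2+(U_m\mp Y_m\mp\tau r)\,|u_\pm|^2\Big)-2\,r^2\sin\theta\,\re(\overline{u_+}u_-)\Big]\,dt\,d\theta ,
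\end{equation}
where $\nabla=(\partial_t,\partial_\theta)$ and
\[
U_m=\Big(\frac m{\sin\theta}-\frac{r^2\sin\theta}2\Big)^2+\tau^2r^2-\nu^2,\qquad Y_m=\cos\theta\,\Big(\frac m{\sin^2\theta}+\frac{r^2}2\Big).
\]
This is a real Schr\"odinger form whose coupling term has a fixed sign.

To compare different sectors we need a second sign property. For $a,b\in\{+1,-1\}$ and $0<\theta<\pi/2$, let
\[
u^{a,b}(t,\theta)=\tfrac12\big(u_+(t,\theta)+a\,u_-(t,\theta)+b\,u_+(t,\pi-\theta)+ab\,u_-(t,\pi-\theta)\big).
\]
This change of unknowns is orthogonal. Under $\theta\mapsto\pi-\theta$, $U_m$ is even and $Y_m$ is odd. For real $u$, the form \eqref{two} thus equals
\begin{equation}\label{four}
\sum_{a,b}\iint_{\theta<\pi/2}\Big[|\nabla u^{a,b}|^2+(U_m-a\,r^2\sin\theta)\,(u^{a,b})^2-Y_m\,u^{a,b}u^{-a,-b}-\tau r\,u^{a,b}u^{-a,b}\Big]\,dt\,d\theta .
\end{equation}
If $m>0$, then $Y_m\ge0$ on this half strip. Let $\mathcal K_m\subset\HH_m$ be the closed cone on which the four functions $u^{a,b}$ are nonnegative.

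\begin{lemma}\label{Lem:PF}
Let $m>0$ and $\tau\ge0$. Then $M_m(\tau)$ is a simple isolated eigenvalue of $\LL_\tau$ in $\HH_m$. It has a normalized eigenfunction $F_\tau\in\mathcal K_m$ with $u_+>0$ and $u_->0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:form}, $M_m(\tau)$ is a discrete eigenvalue. Its eigenspace is spanned by real functions $u$. The map $u\mapsto(|u_+|,|u_-|)$ is continuous in $L^2$ and preserves the norm. It sends the core to compactly supported Lipschitz functions and does not increase \eqref{two}. By lower semicontinuity, it does not increase the closed form either.

If $u$ is a real minimizer, then so is $(|u_+|,|u_-|)$. This pair is therefore smooth and solves
\[
\big(-\partial_t^2-\partial_\theta^2+U_m\mp Y_m\mp\tau r-\nu M_m(\tau)\,r\big)\,|u_\pm|=r^2\sin\theta\;|u_\mp| .
\]
By the strong maximum principle, each component is either positive or identically zero. By the equation, one cannot vanish without the other. Hence the components of a nonzero real minimizer vanish nowhere. This proves simplicity, and we may take $u_\pm>0$.

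Now define $\hat u$ by $\hat u^{a,b}=|u^{a,b}|$. On the core, the components with $b=-1$ vanish at $\theta=\pi/2$, so that $\hat u$ is continuous across this line, Lipschitz and compactly supported. By \eqref{four} and the same closure argument, $u\mapsto\hat u$ preserves the norm and does not increase the form. For our minimizer, simplicity gives $\hat u=\pm u$. The sign is $+$ because $u^{1,1}>0$.
\end{proof}

The reflection $(\RR F)(x)=\sigma_3F(x_1,x_2,-x_3)$ is a unitary involution which anticommutes with $\D$ and preserves $\HH_m$. It acts by
\[
(\RR u)_\pm(t,\theta)=u_\mp(t,\pi-\theta),\qquad(\RR u)^{a,b}=ab\,u^{a,b} .
\]
In particular $\langle F_\tau,\RR F_\tau\rangle>0$, and $1\pm\RR$ map $\mathcal K_m$ into itself.

\begin{lemma}\label{Lem:cone}
Let $m>0$ and $M=M_m(\tau)$. Let $c$, $G_\tau$, $\phi_\tau$ and $\chi_\tau$ be associated with $M$ and $F_\tau$ by \eqref{const}, \eqref{sys} and \eqref{rot}. For $\tau>0$, with primes denoting derivatives in $\tau$,
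\begin{equation}\label{der}
\tau M'-M=c\,\langle F_\tau,\RR F_\tau\rangle,\qquad c\,c'=2\tau\,\big(1+\|G_\tau\|^2\big).
\end{equation}
As $\tau\to0$, $(F_\tau,G_\tau)\to(F_0,G_0)$ in $L^2$. For all $\tau\ge0$, both $\phi_\tau$ and $-\chi_\tau$ belong to $\mathcal K_m$, and the component $(a,b)=(1,1)$ of $\phi_\tau$ is positive.
\end{lemma}

\begin{proof}
Let $\tau>0$ and drop the index. The simple eigenvalue $M$ is analytic in $\tau$. By \eqref{tau} and an integration by parts, which Lemma~\ref{Lem:decay} justifies,
\[
M'=\nu^{-1}\big(2\tau\langle F,rF\rangle-\langle F,\sigma_rF\rangle\big)=2\re\langle F,G\rangle .
\]
The involution $(\phi,\chi)\mapsto(\RR\phi,-\RR\chi)$ preserves \eqref{dirac} and \eqref{bc}. By Lemmas~\ref{Lem:decay} and~\ref{Lem:PF}, it multiplies our solution by a sign $\epsilon$. Hence
\begin{equation}\label{par}
\epsilon\,c\,\RR F=c\,(\alpha\phi+\beta\chi)=2\tau\,G-MF .
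\end{equation}
Taking the scalar product with $F$, we find
\[
\tau^2(M/\tau)'=\tau M'-M=\epsilon\,c\,\langle F,\RR F\rangle\ne0 .
\]
So $(M/\tau)'$ has a constant sign on $(0,\infty)$. Since $M_m(0)<0$, $M/\tau$ tends to $-\infty$ as $\tau\to0$. The sign is therefore positive, and $\epsilon=1$.

Taking norms in \eqref{par} gives $MM'=2\tau(\|G\|^2-1)$. Since $cc'=MM'+4\tau$, this completes the proof of \eqref{der}. From $\RR\phi=\phi$ and $\RR\chi=-\chi$ we get
\[
2\alpha\,\phi=(1+\RR)F,\qquad-2\beta\,\chi=(1-\RR)F ,
\]
which proves the last assertion for $\tau>0$.

As $\tau\to0$, we have $\Q_0[F_\tau]\le M_m(\tau)+\tau/\nu\to M_m(0)$. Since $M_m(0)$ is simple and isolated, and $\langle F_\tau,F_0\rangle>0$, it follows that $F_\tau\to F_0$ in $L^2$. The interior estimates used in Lemma~\ref{Lem:decay} give $G_\tau\to G_0$ in $L^2_{\rm loc}(\R^3\setminus\{0\})$, as well as $\int_{r<\varepsilon}|G_\tau|^2\le C\int_{r<2\varepsilon}|F_\tau|^2$. The decay at infinity is uniform for small $\tau$. Thus $G_\tau\to G_0$ in $L^2$. Finally $\phi_0=F_0$, and $-\chi_0=\lim(-\chi_\tau)$ belongs to the closed cone $\mathcal K_m$.
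\end{proof}

\subsection{Ordering of the sectors}

\begin{lemma}\label{Lem:large}
For $m>0$, $\lim_{\tau\to\infty}M_m(\tau)/\tau=2\gamma_m/\nu$.
\end{lemma}

\begin{proof}
For compactly supported $v$ and $k>0$,
\begin{equation}\label{sq}
\int\Big(\|\partial_tv\|_S^2+(\gamma_m^2+k^2r^2-kr)\|v\|_S^2\Big)dt=\int\Big(\|\partial_tv-(\gamma_m-kr)v\|_S^2+2\gamma_mk\,r\|v\|_S^2\Big)dt .
\end{equation}
In $\HH_m$ we have $W\ge(\tau^2-m-1)\,r^2-\tau r$. With $k=\sqrt{\tau^2-m-1}$, \eqref{cyl} and \eqref{sq} give $\nu M_m(\tau)\ge2\gamma_mk-(\tau-k)$.

For the upper bound, take $u_+=f(\tau r)\sin^m\theta\cos\frac\theta2$ and $u_-=0$, with $f\in C_0^\infty(0,\infty)$. The corresponding $v$ is smooth, with $\sigma_rv=v$ and $K^2v=(m+\frac12)^2v$. The magnetic terms of $W$ are $O(\tau^{-2})$ on its support. We use \eqref{sq} with $k=\tau$ and let $\tau\to\infty$. Choosing for $f$ truncations of $r^{\gamma_m}e^{-r}$ by cut-offs which vary slowly in $\log r$, we obtain $\limsup\nu M_m(\tau)/\tau\le2\gamma_m$.
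\end{proof}

\begin{lemma}\label{Lem:order}
For all $\tau\ge0$ and $m>0$, we have $M_m(\tau)<M_{m+1}(\tau)$ and $M_m(\tau)<M_{-m}(\tau)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:large}, the first inequality holds for large $\tau$. By continuity it suffices to exclude equality, so assume that $M_m(\tau)=M_{m+1}(\tau)$ for some $\tau\ge0$. The pairs $\Phi=(\phi,\chi)$ and $\tilde\Phi=(\tilde\phi,\tilde\chi)$ given by Lemma~\ref{Lem:cone} in the sectors $m$ and $m+1$ are then annihilated by the same symmetric differential operator
\[
\mathbb H=\begin{pmatrix}q-V&-\D\\\D&-p-V\end{pmatrix}.
\]
The lowering operator $T=\partial_1-i\partial_2+\frac12(x_1-ix_2)$, used in \cite{BS}, commutes with $\D$. Hence
\[
\mathbb H\,T\tilde\Phi=\big((\partial_1-i\partial_2)V\big)\,\tilde\Phi=-\nu\,\frac{\sin\theta}{r^2}\,e^{-i\varphi}\,\tilde\Phi .
\]
Taking the scalar product with $\eta_j\Phi$ and using $\mathbb H\Phi=0$, we obtain
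\begin{equation}\label{comm}
\nu\,\Big|\Big\langle\Phi,\eta_j\,\frac{\sin\theta}{r^2}\,e^{-i\varphi}\tilde\Phi\Big\rangle\Big|\le\int|\nabla\eta_j|\,|\Phi|\,|T\tilde\Phi|\,d^3x .
\end{equation}
We apply Lemma~\ref{Lem:decay} with $s=0$ for $\Phi$, and with $s=3/2<\sqrt3\le\gamma_{m+1}$ for $\tilde\Phi$. The annulus $\{1/j\le r\le2/j\}$ contributes $O(j\cdot j^{-1/2}\cdot j^{-1})$ to the right side of \eqref{comm}. The contribution of $\{j\le r\le2j\}$ also tends to $0$.

On the other hand, $e^{-i\varphi}$ maps the frame of $\HH_{m+1}$ to the frame of $\HH_m$. The scalar product in \eqref{comm} is therefore
\[
\sum_{a,b}\iint_{\theta<\pi/2}\eta_j\,\frac{\sin\theta}r\,\big(\phi^{a,b}\,\tilde\phi^{a,b}+\chi^{a,b}\,\tilde\chi^{a,b}\big)\,dt\,d\theta ,
\]
where $\phi^{a,b}$ denotes the component $u^{a,b}$ of $\phi$, and similarly for the other spinors. By Lemma~\ref{Lem:cone}, all products are nonnegative and $\phi^{1,1}\tilde\phi^{1,1}>0$. This quantity cannot tend to $0$, a contradiction.

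Now suppose that $M_{-m}(\tau)\le M_m(\tau)$. Then $M_{-m}(\tau)$ is an eigenvalue, by Lemma~\ref{Lem:form}. For $F\in\HH_{-m}$ with components $u_\pm$, let $\check F\in\HH_m$ have components $\check u_\pm(t,\theta)=u_\pm(t,\pi-\theta)$. By \eqref{two},
\[
\nu\,\Q_\tau[F]=\nu\,\Q_\tau[\check F]+\sum_\pm\iint r^2\,(2m\pm\cos\theta)\,|\check u_\pm|^2\,dt\,d\theta .
\]
The weight is positive because $2m\ge1$, so the identity extends from the core to every $F\in\mathcal X_\tau\cap\HH_{-m}$. Applied to an eigenfunction, it gives $M_{-m}(\tau)>M_m(\tau)$, again a contradiction.
\end{proof}

\section{The ground state and the critical field}\label{Sec:ground}

\subsection{Proof of Theorem \ref{Thm2} (i) and (ii)}

By Lemmas~\ref{Lem:form}, \ref{Lem:PF} and~\ref{Lem:order}, for every $\tau\ge0$ the number $\mu_1(\nu,\tau)=M_{1/2}(\tau)$ is a simple isolated eigenvalue of $\LL_\tau$ on the whole space. By Theorem~\ref{Thm1} and Lemma~\ref{Lem:decay}, its eigenspace is identified with the bound states of energy $\lambda_1(\nu,B)$ for $B=\mathcal B_1(\tau)$. This gives the last two assertions of (i).

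For the first one, we may assume that $B<B(\nu)$. The function
\[
\lambda\mapsto\mu_1\Big(\nu,\sqrt{(1-\lambda^2)/B}\Big)-\frac{2\lambda}{\sqrt B}
\]
is continuous on $[-1,1)$ and positive at $-1$. By Theorem~\ref{Thm1}, it vanishes only at $\lambda_1(\nu,B)$. For $\lambda\in[-1,\lambda_1(\nu,B))$, the number $M=2\lambda/\sqrt B$ thus lies below the spectrum of the corresponding operator $\LL_\tau$. By Lemma~\ref{Lem:decay}(a), there is no nonzero bound state of energy $\lambda$.

To prove (ii), take $m=1/2$ in Lemma~\ref{Lem:cone}, so that $\mathcal B_1=4/c^2$ and $\lambda_1=M/c$. Both are analytic in $\tau>0$, and \eqref{der} gives
\[
\mathcal B_1'=-\frac{16\,\tau}{c^4}\,\big(1+\|G_\tau\|^2\big)<0,\qquad\Big(\frac Mc\Big)'=\frac{4\tau\,(\tau M'-M)}{c^3}=\frac{4\tau}{c^2}\,\langle F_\tau,\RR F_\tau\rangle .
\]
Hence $\lambda_1$ is analytic in $B\in(0,B(\nu))$, and
\[
\frac{\partial\lambda_1}{\partial B}=-\,\frac{\langle F_\tau,\RR F_\tau\rangle}{B\,\big(1+\|G_\tau\|^2\big)}<0 .
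\]
By Lemma~\ref{Lem:cone}, the right side has a finite negative limit as $\tau\to0$, that is, as $B\nearrow B(\nu)$. By Lemma~\ref{Lem:large}, $M/c\to\sqrt{1-\nu^2}$ as $\tau\to\infty$, that is, as $B\to0$.\qed

\subsection{Proof of Theorem \ref{Thm2} (iii)}

We take $\tau=0$ and work in $\HH_{1/2}$. The number $E(\gamma)=\nu\,\mu(\nu)<0$ is the lowest eigenvalue of the form
\begin{equation}\label{gam}
\nu\,\Q_{\nu,0}[F]=\Q_{1,0}[F]+\gamma^2\int\frac{|F|^2}r\,d^3x ,
\end{equation}
and $B(\nu)=4(1-\gamma^2)/E(\gamma)^2$. For $0<\gamma<1$, these forms are an analytic family of type (B), and the eigenvalue is simple and isolated. It is therefore analytic, and
\[
\mu'(\nu)=-\int\Big(\frac r{\nu^2}\,|\D F_0|^2+\frac{|F_0|^2}r\Big)\,d^3x<0 .
\]
It remains to treat $\gamma=0$, where the form domain changes.

Let $A$ be the operator $\LL_0$ for $\nu=1$, acting on $v=rF\in L^2(dr;L^2(S^2,\C^2))$ in our sector:
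\[
A=-\partial_r\,r\,\partial_r+(K^2-1+W)/r .
\]
We claim that $\int_0^1\|\partial_rv\|_S^2\,dr<\infty$ for every $v$ in the domain of $A$. Let $w$ be the product of $v$ with a compactly supported radial cut-off equal to $1$ for $r\le1$. Then
\[
-\partial_t^2w+(K^2-1)\,w=e^{t/2}g\quad\mbox{with }g\in L^2(dt;L^2(S^2,\C^2)).
\]
We decompose along the eigenspaces of $K^2-1$, whose eigenvalues are $\kappa^2=0,3,8,\dots$, and use the finiteness of the integral in \eqref{in}. If $\kappa>0$, then $w_\kappa\in H^1(\R)$ is the convolution of $e^{t/2}g_\kappa$ with $e^{-\kappa|t|}/(2\kappa)$. If $\kappa=0$, the condition $\partial_tw_0\in L^2$ forces $\partial_tw_0=-\int_{-\infty}^te^{t'/2}g_0\,dt'$. In both cases, Young's inequality gives
\[
\|\partial_rw_\kappa\|_{L^2(dr)}=\|e^{-t/2}\partial_tw_\kappa\|_{L^2(dt)}\le\frac{\|g_\kappa\|_{L^2(dt)}}{|\kappa-1/2|}\le2\,\|g_\kappa\|_{L^2(dt)} .
\]
This proves the claim. In particular, $v$ has a limit in $L^2(S^2,\C^2)$ as $r\to0$.

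Let $\zeta(r)$ be real and smooth, equal to $1$ near $0$ and to $0$ for $r\ge1$, and set $\rho(r)=-\int_r^\infty\zeta(s)\,ds/s$. As differential expressions,
\[
A_\gamma:=e^{-\gamma\rho}\,(A+\gamma^2/r)\,e^{\gamma\rho}=A-\gamma\,(2\zeta\,\partial_r+\zeta')+\gamma^2\,(1-\zeta^2)/r .
\]
By the claim and the closed graph theorem, $\zeta\partial_r$ is $A$-bounded. On the domain of $A$, the operators $A_\gamma$ thus form an analytic family of type (A) near $\gamma=0$. By \cite[Chapter VII]{K}, $A_\gamma$ has exactly one eigenvalue $\hat E(\gamma)$ near $E(0)$, and it is analytic. It is real for real $\gamma$, because $A_\gamma$ has real coefficients in the variables $u_\pm$.

Let $\gamma>0$ be small and let $v_\gamma$ be a corresponding eigenvector. Then $e^{\gamma\rho}v_\gamma/r$ satisfies the assumptions of Lemma~\ref{Lem:decay}(a) with $M=\hat E(\gamma)/\nu$. So $\hat E(\gamma)$ is an eigenvalue of \eqref{gam}. The second min-max level of \eqref{gam} is at least that of $A$, which exceeds $E(0)$. Hence $\hat E(\gamma)=E(\gamma)$ for small $\gamma\ge0$, and $E$ is analytic at $0$. With $v$ the normalized ground state of $A$,
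\[
E'(0)=-\int_0^\infty\partial_r\big(\zeta\,\|v\|_S^2\big)\,dr=\lim_{r\to0}\|v\|_S^2 .
\]

We finally show that this limit is not zero. The constant spinor $\binom10$ lies in the kernel of $K^2-1$, and its components are proportional to $\Omega=\sqrt{\sin\theta}\,(\cos\frac\theta2,\sin\frac\theta2)$. By Lemma~\ref{Lem:PF}, $y(t)=\int_0^\pi\Omega\cdot u\,d\theta$ is positive. In the frame $e_\pm$, the entries of $W$ are $O(r^2)$ near the origin and the off-diagonal ones are nonpositive. Therefore
\[
y''=\int_0^\pi\Omega\cdot\big(W-E(0)\,r\big)u\,d\theta\le C\,e^t\,y\qquad\mbox{for }t\le0 .
\]
Moreover $y'(-\infty)=0$, because $y''$ is integrable and $y'$ is square integrable near $-\infty$. If $y(-\infty)$ were zero, two integrations would give $\sup_{t'\le t}y(t')\le Ce^t\sup_{t'\le t}y(t')$, which is impossible when $Ce^t<1$.

Hence $E'(0)>0$, and the derivative of the critical field at $\gamma=0$ is $C_*=B(1)^{3/2}E'(0)>0$.\qed

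\section{Conclusion}

For every $\nu\le1$, the single family of semibounded operators $\LL_\tau$ determines all the min-max levels of the magnetic Dirac--Coulomb operator as functions of the field. The critical fields correspond to $\tau=0$. The lowest level stays simple, keeps the angular momentum $1/2$, decreases strictly, and meets the negative continuum with a nonzero slope and a square integrable state. In particular, computations of $B(\nu)$ which use cylindrical symmetry, as in \cite{DEL2}, need only the sector $J_3=1/2$. Near $\nu=1$ they have to resolve a square root singularity.

The scaling and the sign structure of \eqref{two} both use the exact form of the Coulomb potential, so our arguments do not cover extended nuclei. We have also not proved monotonicity in the field for the levels $\lambda_n$ with $n\ge2$.

\end{document}
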